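\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfh{{\mathbf h}}\def\bfm{{\mathbf m}}\def\bfn{{\mathbf n}}
\def\bfalp{{\boldsymbol \alpha}}
\def\calA{{\mathcal A}}\def\calP{{\mathcal P}}
\def\dbZ{{\mathbb Z}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Correlations of sums of three cubes]{Correlations of sums of three cubes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the estimates of Br\"udern and Wooley for linear
correlations of sums of three cubes. Their bound for unrestricted cubes follows from the
divisor bound and Cauchy's inequality by a single induction. A trace inequality then yields
their bound for smooth cubes, together with the underlying mean value theorem.
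\end{abstract}
\maketitle

\section{Introduction} Let $\rho(n)$ count the triples of natural numbers $x,y,z$ with
$x^3+y^3+z^3=n$. Br\"udern and Wooley \cite{BWcor} discovered that long linear correlations
of $\rho$ can be estimated with no greater loss than Hua's lemma incurs in the mean square.
The purpose of this note is to give a simpler proof of their result.

To state it, we fix a natural number $r$, and follow \cite{BWcor} in calling an
$r\times 2r$ matrix {\it highly non-singular} when any $r$ of its columns are linearly
independent. Given $A=(a_{ij})\in \dbZ^{r\times 2r}$, write
$\Lambda_j(\bfn)=a_{1j}n_1+\ldots +a_{rj}n_r$, and let $\calP(N)$ be the set of integral
points of $[1,N]^r$ at which every $\Lambda_j$ is positive. For non-negative integers
$h_1,\ldots ,h_{2r}$, put $N_*=N+\max_jh_j$ and
\begin{equation}\label{1.1}
\Xi(N;A;\bfh)=\sum_{\bfn\in \calP(N)}\prod_{j=1}^{2r}\rho(\Lambda_j(\bfn)+h_j).
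\end{equation}

\begin{theorem}[Br\"udern and Wooley]\label{theorem1.1}
If $A$ is highly non-singular and $\eps>0$, then
$\Xi(N;A;\bfh)\ll_{A,\eps}N_*^{r+1/6+\eps}$.
\end{theorem}

This is \cite[Theorem 1.1]{BWcor}. The bound is written there with $N$ in place of $N_*$,
and its proof tacitly takes the shifts to be $O(N)$, in which case the two formulations
agree. Some allowance for larger shifts is unavoidable, since $\rho$ is unbounded
\cite{Mah}. For comparison, separating the variables by Cauchy's inequality and applying
Hua's lemma $r$ times gives only the exponent $7r/6+\eps$.

The exponent improves when two of the cubes are smooth. Let $\rho_\eta(n)$ count those
triples counted by $\rho(n)$ in which every prime factor of $yz$ is at most $n^{\eta/3}$,
and let $\Xi_\eta$ be the sum (\ref{1.1}) formed with $\rho_\eta$. We write
$\xi=(\sqrt{2833}-43)/123$. The next statement is \cite[Theorem 1.2]{BWcor}.

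\begin{theorem}[Br\"udern and Wooley]\label{theorem1.2}
If $A$ is highly non-singular and $\eps>0$, then for some $\eta>0$ one has
$\Xi_\eta(N;A;\bfh)\ll_{A,\eps,\eta}N_*^{r+\xi+\eps}$.
\end{theorem}

Behind these conclusions lie mean values of exponential sums. Throughout, $C=(c_{ij})$ is a
highly non-singular integral $r\times 2r$ matrix, and
\begin{equation}\label{1.2}
\gamma_j=c_{1j}\alpha_1+\ldots +c_{rj}\alpha_r\quad (1\le j\le 2r).
\end{equation}
We abbreviate $e^{2\pi iz}$ to $e(z)$, and use $\oint$ for integration over $[0,1)^r$.

\begin{theorem}\label{theorem1.3}
Let $\calA_1,\calA_2,\calA_3$ be any subsets of $\{1,\ldots ,P\}$. Put
$g_i(\theta)=\sum_{x\in \calA_i}e(\theta x^3)$ and $F=g_1g_2g_3$. Then
$$\oint \prod_{j=1}^{2r}|F(\gamma_j)|\d\bfalp \ll_{C,\eps}
P^{3r-3+\eps}\int_0^1|F(\theta)|^2\d\theta .$$
\end{theorem}

On inserting the known sixth moment bounds, one recovers both cases of the mean value
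theorem of \cite[\S3]{BWcor}. The application to systems of linear equations in
\cite[\S5]{BWcor} may therefore be based on Theorem \ref{theorem1.3}. We do not repeat that
application here.

The proof in \cite{BWcor} uses the method of complification introduced in \cite{BWhas}.
The system of equations is doubled repeatedly, and the resulting large systems are
estimated by an induction over a class of linked block matrices. This calls on major and
minor arc estimates and on an earlier theorem concerning pairs of cubic equations, and the
case $r=2$ is handled separately through work of Kawada and Wooley. Brandes \cite{Bra}
later streamlined the matrices while extending the method, but retained its overall design.
We dispense with all of this apparatus, and work with the forms (\ref{1.2}) from start to
finish. The only arithmetic input to Theorems \ref{theorem1.1} and \ref{theorem1.3} is the
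divisor bound. Theorem \ref{theorem1.2} also needs, as it does in \cite{BWcor}, the
one-dimensional estimate of Wooley \cite{Woo2000} from which $\xi$ arises.

Several of our ideas are borrowed. The differencing in Lemma \ref{lemma2.1} is that of
Hua's lemma \cite[Lemma 2.5]{Vau}, and its inductive use for entangled systems is due to
Br\"udern and Wooley (see \cite{BW2002} and \cite[\S2]{BWhas}). The grouping of Weyl sums
into second and fourth powers is taken from \cite{BWcor}. The matrix powers in \S3 play the
role of the long systems produced by complification, and the way we bound them is a variant
of Schur's test \cite{Sch}. Our contribution consists of two observations. First, Theorem
\ref{theorem1.1} requires no complification at all. Second, the induction can carry an
arbitrary weight with non-negative values and Fourier coefficients, after which the long
systems need never be examined.

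We prove the weighted estimate in \S2, and at once deduce the mean value bound needed for
Theorem \ref{theorem1.1}. Theorem \ref{theorem1.3} is established in \S3, and the passage
to correlation sums is made in \S4. A reader interested only in Theorem \ref{theorem1.1}
may omit \S3.

The letter $P$ denotes a natural number. Statements involving $\eps$ are asserted for
every $\eps>0$, and its value may change from line to line. In \S\S2 and 3, implicit
constants depend at most on $C$ and $\eps$. The $n$th Fourier coefficient of a function
$B$ of period $1$ is written $\widehat B(n)$.

\section{Auxiliary mean values} We call a trigonometric polynomial, in one or several
variables, {\it doubly positive} when its values and its Fourier coefficients are all
non-negative. This property is preserved on taking products, and on substituting integral
linear forms for the variables. A doubly positive polynomial attains its maximum at the
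origin.

Two examples will be used. Let $H\ge 2P^3$ be an integer, write
$f(\theta)=\sum_{x=1}^Pe(\theta x^3)$, and put
$$u(\theta)=\frac{|f(\theta)|^2}{P},\qquad
K(\theta)=\frac{1}{H}\biggl|\sum_{x=1}^{2H}e(\theta x)\biggr|^2
=\sum_{|h|\le 2H}\Bigl(2-\frac{|h|}{H}\Bigr)e(h\theta).$$
Thus $\widehat K(0)=2$, and $\widehat K(h)\ge 1$ for $|h|\le H$. All of our estimates are
uniform in $H$.

Let $\sigma(h)$ be the number of solutions of $x^3-y^3=h$ with $1\le x,y\le P$. When
$h\ne 0$, the difference $x-y$ divides $h$, and each value of it allows at most two values
of $y$. Hence $\sigma(h)\ll P^\eps$ for $h\ne 0$. Since $\widehat u(h)=\sigma(h)/P$, and
since $\sigma(0)=P$ and $\sum_h\sigma(h)=P^2$, we have
\begin{equation}\label{2.1}
u(0)=P,\quad \int_0^1u\d\theta=1,\quad
\int_0^1u^2\d\theta=1+P^{-2}\sum_{h\ne 0}\sigma(h)^2\ll P^\eps .
\end{equation}

Our first lemma trades a factor $u$ or $u^2$ for a constant and a factor $K$.

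\begin{lemma}\label{lemma2.1}
Let $G(\bfalp)$ be doubly positive, and let $\gamma$ be one of the forms
{\rm (\ref{1.2})}. Then
\begin{align}
\oint u(\gamma)G\d\bfalp &\ll \oint G\d\bfalp +P^{\eps-1}\oint K(\gamma)G\d\bfalp ,
\label{2.2}\\
\oint u(\gamma)^2G\d\bfalp &\ll P\oint G\d\bfalp +P^{\eps-1}\oint K(\gamma)G\d\bfalp .
\label{2.3}
\end{align}
\end{lemma}

\begin{proof} The integrals $I(h)=\oint e(h\gamma)G\d\bfalp$ are Fourier coefficients of
$G$. They are therefore non-negative, and
\begin{equation}\label{2.4}
\sum_{|h|\le H}I(h)\le \oint K(\gamma)G\d\bfalp .
\end{equation}
The left hand side of (\ref{2.2}) equals $I(0)+P^{-1}\sum_{0<|h|\le H}\sigma(h)I(h)$, and
so (\ref{2.2}) follows.

Next, Cauchy's inequality gives
$$|f(\theta)|^4\le 2P\sum_{|d|<P}\biggl|\sum_{\substack{1\le x\le P\\ 1\le x+d\le P}}
e\bigl(\theta((x+d)^3-x^3)\bigr)\biggr|^2=2P\sum_{|h|\le H}\tau(h)e(h\theta),$$
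where $\tau(h)$ counts the solutions of
$$3d(x-y)(x+y+d)=h$$
with $x$, $y$, $x+d$ and $y+d$ in $\{1,\ldots ,P\}$. If $h=0$, then $d=0$ or $x=y$, whence
$\tau(0)\le 2P^2$. If $h\ne 0$, then $d$ and $x-y$ divide $h$ and determine $x+y$, whence
$\tau(h)\ll P^\eps$. As $G\ge 0$, we infer that
$$\oint u(\gamma)^2G\d\bfalp \ll PI(0)+P^{\eps-1}\sum_{0<|h|\le H}I(h),$$
and (\ref{2.3}) follows from (\ref{2.4}).
\end{proof}

Now let $B$ be a doubly positive polynomial in one variable, and let $a,b,c$ be
non-negative integers with $a+b+c<2r$. Form a list of $2r$ functions consisting of
$$\text{one copy of $B$,\quad $a$ copies of $u$,\quad $b$ copies of $u^2$,\quad
$c$ copies of $K$,}$$
with the constant $1$ in any remaining places. We define
$$M_B(a,b,c)=\max \oint G_1(\gamma_1)\cdots G_{2r}(\gamma_{2r})\d\bfalp ,$$
where the maximum is over all orderings $G_1,\ldots ,G_{2r}$ of the list. To evaluate such
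integrals, we note that any $r$ of the forms $\gamma_j$ are linearly independent. So for
any set $J$ of $r$ indices, and any trigonometric polynomials $G_j$, orthogonality gives
\begin{equation}\label{2.5}
\oint \prod_{j\in J}G_j(\gamma_j)\d\bfalp =\prod_{j\in J}\widehat G_j(0).
\end{equation}

\begin{lemma}\label{lemma2.2}
Suppose that $b+c=r-1+\omega$, with $\omega\in \{0,1\}$. Then, uniformly in $B$, one has
$$M_B(a,b,c)\ll P^{\omega+\eps}\bigl(\widehat B(0)+P^{a+c-r-1}B(0)\bigr).$$
\end{lemma}

\begin{proof} We use induction on $a+b$, for both values of $\omega$ together. Write
$E=\widehat B(0)+P^{a+c-r-1}B(0)$.\medskip

\noindent{\it Case I: $\omega=0$.} If $a=0$, then the list has only $1+b+c=r$ entries apart
from the added constants. By (\ref{2.5}) and (\ref{2.1}), we have
$M_B(0,b,c)\ll P^\eps \widehat B(0)$. If $a\ge 1$, we apply (\ref{2.2}) to one copy of $u$,
taking $G$ to be the product of the other factors. Together with the inductive hypothesis,
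this gives
\begin{align*}
M_B(a,b,c)&\ll M_B(a-1,b,c)+P^{\eps-1}M_B(a-1,b,c+1)\\
&\ll P^\eps E+P^{\eps-1}\cdot P^{1+\eps}E\ll P^{2\eps}E.
\end{align*}

\noindent{\it Case II: $\omega=1$.} If $b=0$, then $c=r$. We use the bounds $u\le P$ and
$B\le B(0)$, and apply (\ref{2.5}) to the $r$ copies of $K$, obtaining
$M_B(a,0,r)\le 2^rP^aB(0)\le 2^rPE$. If $b\ge 1$, then (\ref{2.3}) and the inductive
hypothesis give
\begin{align*}
M_B(a,b,c)&\ll PM_B(a,b-1,c)+P^{\eps-1}M_B(a,b-1,c+1)\\
&\ll P\cdot P^\eps E+P^{\eps-1}\cdot P^{1+\eps}\cdot PE\ll P^{1+2\eps}E.
\end{align*}
In both cases $a+b$ decreases and $a+b+c$ does not increase, so the induction is complete.
\end{proof}

This already suffices for the classical Weyl sum. We have only to interpolate between two
moments, of orders $6r-2$ and $6r+2$, of the kind studied in \cite{BW2002}.

\begin{lemma}\label{lemma2.3}
One has
$$\oint \prod_{j=1}^{2r}|f(\gamma_j)|^3\d\bfalp \ll P^{3r+1/2+\eps}.$$
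\end{lemma}

\begin{proof} Put $X=\prod_{j=1}^{r+1}u(\gamma_j)$ and $Y=\prod_{j=r+2}^{2r}u(\gamma_j)$.
We apply Lemma \ref{lemma2.2}, first with $B=u$ and then with $B=u^2$. In view of
(\ref{2.1}), this shows that
\begin{align*}
\oint XY^2\d\bfalp &\le M_u(r,r-1,0)\ll P^\eps(1+P^{-1}\cdot P)\ll P^\eps ,\\
\oint X^2Y\d\bfalp &\le M_{u^2}(r-1,r,0)\ll P^{1+\eps}(P^\eps+P^{-2}\cdot P^2)
\ll P^{1+2\eps}.
\end{align*}
The integrand in the lemma is $P^{3r}(XY^2)^{1/2}(X^2Y)^{1/2}$, and so Schwarz's inequality
completes the proof.
\end{proof}

\section{A trace argument} We turn to Theorem \ref{theorem1.3}. A direct use of Lemma
\ref{lemma2.2} with $B=|F|^2$ is inadequate, because the term involving $B(0)$ is too
large. However, the lemma is uniform in $B$, and so may be applied to its own output. After
many repetitions the size of the initial weight is immaterial.

Suppose that $r\ge 2$, and define
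$$W=\prod_{j=3}^{r+1}u(\gamma_j)\prod_{j=r+2}^{2r}u(\gamma_j)^2\quad \text{and}\quad
t_{mn}=\oint e(n\gamma_2-m\gamma_1)W\d\bfalp .$$
The numbers $t_{mn}$ are non-negative. Only finitely many are non-zero, because $\gamma_1$
and $\gamma_2$ are linearly independent. We choose the integer $H\ge 2P^3$ of \S2 so large
that $t_{mn}=0$ unless $|m|,|n|\le H$, and let $T$ be the square matrix
$(t_{mn})_{|m|,|n|\le H}$. We write $T^*$ for its transpose, and $\|T\|$ for its Euclidean
operator norm.

\begin{lemma}\label{lemma3.1}
One has $\|T\|\ll P^\eps$.
\end{lemma}

\begin{proof} Let $T$ act on trigonometric polynomials through their coefficients, so that
$(TB)(\theta)=\sum_{m,n}t_{mn}\widehat B(n)e(m\theta)$. Then for every trigonometric
polynomial $D$ we have
\begin{equation}\label{3.1}
\int_0^1D(\theta)(TB)(\theta)\d\theta =\oint D(\gamma_1)B(\gamma_2)W\d\bfalp .
\end{equation}

Suppose that $B$ is doubly positive. The coefficients of $TB$ are plainly non-negative.
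Also, the integral (\ref{3.1}) is non-negative whenever $D\ge 0$, and on letting $D$ run
through translates of the Fej\'er kernels we see that $TB\ge 0$. Thus $TB$ is doubly
positive. Taking $D=1$ and $D=K$ in (\ref{3.1}), we deduce from Lemma \ref{lemma2.2} that
$$\widehat{TB}(0)\le M_B(r-1,r-1,0)\ll P^\eps \bigl(\widehat B(0)+P^{-2}B(0)\bigr)$$
and
\begin{align*}
(TB)(0)&=\sum_{|m|\le H}\widehat{TB}(m)\le \int_0^1K(\theta)(TB)(\theta)\d\theta \\
&\le M_B(r-1,r-1,1)\ll P^\eps \bigl(P\widehat B(0)+B(0)\bigr).
\end{align*}
Write $L(B)=P\widehat B(0)+B(0)$. We have shown that there is a positive number
$\kappa\ll P^\eps$, independent of $B$, for which
\begin{equation}\label{3.2}
L(TB)\le \kappa L(B).
\end{equation}
On taking complex conjugates in the definition of $t_{mn}$, one sees that $T^*$ arises from
$T$ by interchanging $\gamma_1$ and $\gamma_2$. Hence $T^*$ also preserves double
positivity, and we may suppose that it too satisfies (\ref{3.2}).

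The matrix $S=T^*T$ is positive semi-definite, with largest eigenvalue $\|T\|^2$, and its
entries are non-negative. Since $\widehat K(n)\ge 1$ for $|n|\le H$, it follows that for
each natural number $k$ one has
$$\|T\|^{2k}\le \operatorname{tr}S^k\le \sum_{m,n}(S^k)_{mn}\widehat K(n)
=(S^kK)(0)\le L(S^kK)\le \kappa^{2k}L(K).$$
We take $2k$th roots and let $k\to \infty$, with $P$ fixed, to conclude that
$\|T\|\le \kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1.3}] When $r=1$, the assertion is immediate
from Schwarz's inequality. When $r\ge 2$, put
$$V=\prod_{j=3}^{r+1}|g_1(\gamma_j)|^2\prod_{j=r+2}^{2r}|g_2(\gamma_j)g_3(\gamma_j)|^2,$$
and let $V'$ be defined likewise with the two ranges of $j$ interchanged. Then
$$\prod_{j=3}^{2r}|F(\gamma_j)|=(VV')^{1/2}\le V+V'.$$
Both ranges contain $r-1$ indices, so a permutation of the columns of $C$ turns $V'$ into
$V$. Writing $\psi=|F|$, it therefore suffices to estimate
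$\oint \psi(\gamma_1)\psi(\gamma_2)V\d\bfalp$.

The Fourier coefficients of $V$ are non-negative, and do not decrease when the sets
$\calA_i$ are enlarged. They are consequently bounded by those of $P^{3r-3}W$. We expand
$\psi(\gamma_1)$ and $\psi(\gamma_2)$ in their Fourier series, which converge in mean
square, and find that
$$\oint \psi(\gamma_1)\psi(\gamma_2)V\d\bfalp \le
P^{3r-3}\sum_{m,n}t_{mn}|\widehat \psi(-m)\widehat \psi(n)|
\le P^{3r-3}\|T\|\sum_n|\widehat \psi(n)|^2.$$
The theorem now follows from Lemma \ref{lemma3.1} and Parseval's identity.
\end{proof}

\section{Correlation estimates} It remains to pass from mean values to correlation sums,
which we do essentially as in \cite[\S4]{BWcor}. Let $A$ be highly non-singular, and take
$C$ to be an integral $r\times 2r$ matrix whose rows form a basis of the null space of $A$.
Then $CA^{\mathsf T}=0$. Moreover, the matrix $C$ is highly non-singular. For otherwise
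some non-trivial combination of its rows would vanish in $r$ coordinates, and would thus
supply a linear relation between the other $r$ columns of $A$.

Put $\lambda=\sum_{i,j}|a_{ij}|$ and $P=\lceil (\lambda N_*)^{1/3}\rceil$. As $\bfn$ runs
over $\calP(N)$, the vectors $\bfm=A^{\mathsf T}\bfn+\bfh$ are distinct, lie in
$[1,P^3]^{2r}$, and satisfy $C\bfm=C\bfh$. So for any trigonometric polynomial $F$ with
non-negative coefficients, orthogonality gives
\begin{align}
\sum_{\bfn\in \calP(N)}\prod_{j=1}^{2r}\widehat F(\Lambda_j(\bfn)+h_j)
&\le \oint e(-\bfalp\cdot C\bfh)\prod_{j=1}^{2r}F(\gamma_j)\d\bfalp \notag\\
&\le \oint \prod_{j=1}^{2r}|F(\gamma_j)|\d\bfalp .\label{4.1}
\end{align}

First take $F=f^3$. Then $\widehat F(m)=\rho(m)$ for $1\le m\le P^3$, and we deduce from
(\ref{4.1}) and Lemma \ref{lemma2.3} that
$$\Xi(N;A;\bfh)\ll P^{3r+1/2+\eps}\ll N_*^{r+1/6+\eps}.$$
This proves Theorem \ref{theorem1.1}.

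Next, let $g(\theta)$ be the sum of $e(\theta x^3)$ over the natural numbers $x\le P$
having no prime factor larger than $P^\eta$. Wooley \cite[Theorem 1.2]{Woo2000} has shown
that for each $\eps>0$ there exists $\eta>0$ such that
\begin{equation}\label{4.2}
\int_0^1|f(\theta)^2g(\theta)^4|\d\theta \ll_{\eps,\eta}P^{3+3\xi+\eps}.
\end{equation}
Take $F=fg^2$. When $1\le m\le P^3$, we have $m^{\eta/3}\le P^\eta$, and hence
$\rho_\eta(m)\le \widehat F(m)$. Thus (\ref{4.1}), Theorem \ref{theorem1.3} and
(\ref{4.2}) give
$$\Xi_\eta(N;A;\bfh)\ll P^{3r+3\xi+2\eps}\ll N_*^{r+\xi+\eps},$$
and this proves Theorem \ref{theorem1.2}.

We note finally that any sharpening of (\ref{4.2}) carries over directly. For example, the
later estimate \cite[Theorem 1.2]{Woo2015} allows $3\xi=0.24941\ldots$ to be replaced by
$0.24871567$.

\begin{thebibliography}{9}

\bibitem{Bra} J. Brandes, \emph{The Hasse principle for systems of quadratic and cubic
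diagonal equations}, Q. J. Math. \textbf{68} (2017), 831--850; arXiv:1612.00719.

\bibitem{BW2002} J. Br\"udern and T. D. Wooley, \emph{Hua's lemma and simultaneous diagonal
equations}, Bull. London Math. Soc. \textbf{34} (2002), 279--283.

\bibitem{BWhas} J. Br\"udern and T. D. Wooley, \emph{The Hasse principle for systems of
diagonal cubic forms}, Math. Ann. \textbf{364} (2016), 1255--1274; arXiv:1304.5165.

\bibitem{BWcor} J. Br\"udern and T. D. Wooley, \emph{Correlation estimates for sums of
three cubes}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 789--816;
arXiv:1404.3846.

\bibitem{Mah} K. Mahler, \emph{Note on Hypothesis K of Hardy and Littlewood}, J. London
Math. Soc. \textbf{11} (1936), 136--138.

\bibitem{Sch} I. Schur, \emph{Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit
unendlich vielen Ver\"anderlichen}, J. Reine Angew. Math. \textbf{140} (1911), 1--28.

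\bibitem{Vau} R. C. Vaughan, \emph{The Hardy-Littlewood method}, 2nd edition, Cambridge
University Press, Cambridge, 1997.

\bibitem{Woo2000} T. D. Wooley, \emph{Sums of three cubes}, Mathematika \textbf{47} (2000),
53--61.

\bibitem{Woo2015} T. D. Wooley, \emph{Sums of three cubes, II}, Acta Arith. \textbf{170}
(2015), 73--100; arXiv:1502.01944.

\end{thebibliography}
\end{document}
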